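\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\chat{\hat\C}
\def\X{\mathcal X}
\def\tS{\tilde\Sigma}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Map}{\operatorname{MCG}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf On the components of deformation spaces of rational maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
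\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We show that, in every dimension $n\ge2$, connected components of Epstein's deformation spaces can fail to be contractible. This happens for every rational map with $n\geq 2$ disjoint infinite critical orbits, once enough of the postcritical set is marked. It also happens for maps of any degree $d\ge3$ with a critical point of any period $k\ge4$, when only the cycle and the critical values are marked.

\section{Introduction}

A family of rational maps defined by critical orbit relations carries a moving configuration of postcritical points, and hence a monodromy representation into a mapping class group. W.~Thurston's theorem \cite{DH} suggests that the topology of the family might be determined by this combinatorial datum. A.~Epstein's deformation space $\Def(f,A,B)$ \cite{Ep} makes the suggestion precise. It is a complex submanifold of a Teichm\"uller space, and each of its components $D$ is the monodromy cover of a variety $\X$ of marked rational maps. So $D$ is contractible exactly when $\X$ is a $K(\pi,1)$ and its monodromy is faithful.

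Epstein raised the question of contractibility of deformation spaces. T.~Firsova, J.~Kahn and N.~Selinger \cite{FKS} found counterexamples on J.~Milnor's curves \cite{Mi} of quadratic maps with a critical point of period $k\ge 4$. For $k=4$, E.~Hironaka and S.~Koch \cite{HK} showed that there are infinitely many components; see also \cite{Hi}. These examples are one-dimensional, and only connectedness fails in them: by the $\pi_1$-injectivity theorem of M.~Rees \cite{Re}, their components are discs. The topology of the components is brought up in \cite[\S3]{HK}, and to our knowledge no non-contractible component was known.

In this paper we show that Rees's picture breaks down in every family of dimension at least two defined by critical relations. For a rational map $f$ of degree at least $2$ put
$$P_N=P_N(f)=\bigcup_{j=1}^N f^j(\Crit f).$$
The number $\#(P_{N+1}\setminus P_N)$ is eventually a constant $n(f)$. It is the number of infinite critical orbits, where orbits that meet are counted once, and it is the dimension of $\Def(f,P_N,P_{N+1})$ for large $N$.

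\begin{theorem*} Let $f$ be any rational map with $n=n(f)\ge2$. For all sufficiently large $N$, the component $D$ of $\Def(f,P_N,P_{N+1})$ containing $f$ is not contractible. More precisely, the image of the Hurewicz map $\pi_{n-1}(D)\to H_{n-1}(D;\Z)$ has infinite rank.
\end{theorem*}

As an illustration, take the moduli space of rational maps, or of polynomials, with labelled critical points, and remove the hypersurfaces on which the first $N+1$ iterates of the critical points have a new coincidence. Let $N$ be large. For quadratic rational maps and for cubic polynomials, the kernel of the monodromy is infinitely generated. For rational maps of degree $d\ge3$ and for polynomials of degree $d\ge4$, the space is not a $K(\pi,1)$.

Long markings are not needed for this phenomenon. Let $\Per'_{d,k}$ consist of the degree $d$ maps that have $2d-2$ distinct critical values and a marked critical point of period $k$ whose cycle contains only one critical value. Let $A$ be the cycle and let $B$ be its union with the critical values. For $d=2$ this is the setting of \cite{FKS,HK}.

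\begin{theorem*} For all $d\ge3$ and $k\ge4$ there is $f\in\Per'_{d,k}$ such that a component $D$ of $\Def(f,A,B)$ has infinite-dimensional rational homology. If $d\ge4$, then $D$ is not aspherical. If $k\le d+2$, these statements hold for every $f\in\Per'_{d,k}$ and every component.
\end{theorem*}

The range is sharp: $d=2$ is Rees's case, and for $k=3$ the deformation space is the whole Teichm\"uller space. In period $4$ we also find a degree in which the homology is large. This is a higher-degree counterpart of the theorem of Hironaka and Koch.

\begin{theorem*} Let $d\ge3$ and $f\in\Per'_{d,4}$. For every component $D$ of $\Def(f,A,B)$, the image of $\pi_{d-2}(D)\to H_{d-2}(D;\Z)$ has infinite rank.
\end{theorem*}

Sections \ref{sec:background} and \ref{sec:def} fix the definitions. All three proofs use a torus of configurations whose codimension one skeleton is realized by rational maps. In Section \ref{sec:groups} we introduce these tori and give a version, for a single component, of the argument with commuting Dehn twists in \cite[\S8]{FKS}. In Section \ref{sec:levy} we attach to a Levy cycle a ``wall'' in Teichm\"uller space that the deformation space cannot meet; linking with the wall detects homology classes. Section \ref{sec:pcf} finds a suitable postcritically finite map in any family, and in Section \ref{sec:main} we build a torus near it and prove the first theorem. Sections \ref{sec:per} and \ref{sec:per4} prove the other two. The local model of Section \ref{sec:main} was suggested by A.~Hattori's description of generic hyperplane arrangements \cite{Ha} and by the non-aspherical arrangements of P.~Edelman and V.~Reiner \cite{ER}.

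\section{Background and notation}\label{sec:background}

Finite sets $P\subset\chat$ are assumed to have at least three points.

\vspace{0.2cm}
\noindent\begin{tabular}{|c|l|}
\hline
$\Teich(P)$ & Teichm\"uller space of $(\chat,P)$, with base point $[\mathrm{id}]$\\ \hline
$\Mod(P)$ & injections $P\to\chat$ (configurations) up to M\"obius maps\\ \hline
$\Map(P)$ & deck group of the universal cover $\Teich(P)\to\Mod(P)$\\ \hline
$V(f)$ & critical values of $f$\\ \hline
$S_j(D)$ & image of the Hurewicz map $\pi_j(D)\to H_j(D;\Z)$\\ \hline
$\T^m$ & the torus $(\R/2\Z)^m$, with coordinates $t_0,\dots,t_{m-1}$\\ \hline
$\tS_m$, $\Sigma_m$ & the set $\{t\in\R^m:\text{some }t_j\in\Z\}$ and its image in $\T^m$\\ \hline
\end{tabular}
\vspace{0.2cm}

A \emph{unit cube} is a translate of $[0,1]^m$ by a vector of $\Z^m$, so $\tS_m$ is the union of the boundaries of the unit cubes. We write $a\sim b$ if $a/b\to1$ uniformly in the remaining parameters.

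We call two continuous families of labelled points $z_b(t),z'_b(t)\in\C$ \emph{close} if $(z_b-z_c)/(z'_b-z'_c)$ is defined and has positive real part for all $b\ne c$ and all $t$. The linear homotopy between close families is a homotopy through configurations. The same is true if both families contain the additional point $\infty$.

\section{Deformation spaces and marked maps}\label{sec:def}

Let $f$ be a rational map of degree $d\ge2$, and let $A,B$ be finite sets with $A\cup f(A)\cup V(f)\subset B$. For $\tau=[\phi]\in\Teich(B)$ there is a homeomorphism $\psi$ such that $F_\tau=\phi\circ f\circ\psi^{-1}$ is rational. Put $f^*\tau=[\psi]\in\Teich(A)$, and let $i_*\colon\Teich(B)\to\Teich(A)$ be the forgetful map. Then
$$\Def(f,A,B)=\{\tau\in\Teich(B): f^*\tau=i_*\tau\}.$$
We denote by $D=D(f,A,B)$ the component of the base point.

\begin{theorem}[Epstein \cite{Ep}; see also {\cite[Theorem 1.2]{HK}}]\label{thm:ep} If $f$ is not a Latt\`es map, then $\Def(f,A,B)$ is a closed complex submanifold of $\Teich(B)$ of dimension $n=\#B-\#A$.
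\end{theorem}

Every map to which we apply this theorem has a periodic critical point or at least five postcritical points, so it is not a Latt\`es map.

A \emph{marked map} is a pair $(g,\iota)$, up to M\"obius conjugacy, where $g$ is rational of degree $d$, the map $\iota\colon B\to\chat$ is injective, $g\circ\iota=\iota\circ f$ on $A$, and $V(g)\subset\iota(B)$. Fixing the images of three points of $A$, we see that marked maps form a quasi-projective variety. Let $\X=\X(f,A,B)$ be the connected component of $(f,\mathrm{id})$. It maps to $\Mod(B)$, and $\tau\mapsto(F_\tau,\phi|_B)$ is a holomorphic map $D\to\X$. The following lemma is standard; compare \cite{HK,Hi}.

\begin{lemma}\label{lem:cover} The map $D\to\X$ is the covering that corresponds to the kernel of the monodromy $\pi_1(\X)\to\Map(B)$. In particular $\X$ is irreducible of dimension $n$.
\end{lemma}

\begin{proof} Let $(g_t,\iota_t)$ be a path starting at $(f,\mathrm{id})$. Extend $\iota_t$ to an isotopy $\phi_t$ starting at the identity. Since $V(g_t)\subset\iota_t(B)$, it lifts to an isotopy $\psi_t$ with $g_t\circ\psi_t=\phi_t\circ f$. For $a\in A$, the point $\psi_t^{-1}(\iota_t(a))$ moves continuously in the finite set $f^{-1}(f(a))$, so it equals $a$. Hence $\phi_t^{-1}\circ\psi_t$ is an isotopy rel $A$, and $[\phi_t]$ is a path in $D$ over $(g_t,\iota_t)$. The same argument applies at any point of $D$. So paths in $\X$ lift to $D$, and the lift is that of the corresponding path in $\Mod(B)$. Since $\X$ is locally contractible, the first claim follows. The second follows from Theorem \ref{thm:ep}.
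\end{proof}

The proof also shows that $V(g)=\iota(V(f))$ on $\X$, and that $D$ is unchanged up to isomorphism if we use another point of $\X$ as the base point.

\section{Abelian groups that preserve a component}\label{sec:groups}

\subsection{Functions on the skeleton of a torus}
Let $m\ge2$. For small $\epsilon_0>0$ consider the thin ellipse
$$\eta(s)=\tfrac{1-\epsilon_0}2+\tfrac{1+\epsilon_0}2\cos2\pi s+i\epsilon_0\sin2\pi s .$$
It has $\eta(0)=1$ and $\eta(\frac12)=-\epsilon_0$, and $\arg\eta$ has positive derivative. For $t\in\T^m$ put
$$S(t)=\max\Big(\re\sum_j\eta(t_j),\tfrac12\Big)+i\im\sum_j\eta(t_j),\qquad y_j(t)=\frac{\eta(t_j)}{S(t)}.$$
We fix $\epsilon_0$ so small that every $y_j$ stays within $1/10$ of $[0,1]$ and that $S=\sum_j\eta(t_j)$ on $\Sigma_m$. Since $\re S>0$, we have
\begin{equation}\label{eq:y}
y_j\colon\T^m\to\C^*\text{ is homotopic to }e^{2\pi it_j},\qquad \sum_{j=0}^{m-1}y_j=1\text{ on }\Sigma_m .
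\end{equation}

\subsection{A criterion for non-contractibility}

\begin{proposition}\label{prop:rank} Let $m\ge2$ and $m+l=n+1$. Suppose that there is a continuous map $\Sigma_m\times\T^l\to\X$ whose projection to $\Mod(B)$ is homotopic to the restriction of a $\pi_1$-injective map $\T^{n+1}\to\Mod(B)$. Then $H_j(D;\Q)$ is infinite-dimensional for some $j\ge m-1$. If $m\ge3$, the same is true for the universal cover of $D$.
\end{proposition}

\begin{proof} The group $\pi_1(\Sigma_m\times\T^l)$ surjects onto $\pi_1(\T^{n+1})$, so its monodromy is a group $\Lambda\cong\Z^{n+1}$. By Lemma \ref{lem:cover}, $\Lambda$ preserves $D$, and there is a $\Lambda$-equivariant map $\tS_m\times\R^l\to D$.

The manifold $\Teich(B)/\Lambda$ covers the affine variety $\Mod(B)$, so it is Stein \cite{Ste}. Its closed submanifold $D/\Lambda$ is therefore Stein, and has the homotopy type of a complex of dimension at most $n$ \cite{AF}. Thus
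\begin{equation}\label{eq:stein}
H_q(D/\Lambda;L)=0\quad\text{for all }q>n\text{ and all local systems }L.
\end{equation}

Let $j$ be the largest degree with $H_j(D;\Q)\ne0$. Suppose that $j<m-1$. The cubical cells of $\R^{n+1}$ outside $\tS_m\times\R^l$ have dimension at least $m$ and are permuted freely by $\Lambda$. So the equivariant map of rational chain complexes $C_*(\tS_m\times\R^l)\to C_*(D)$ extends, one dimension at a time, to $C_*(\R^{n+1})$. Its composition with $C_*(D)\to C_*(\Teich(B))$ is a map of free resolutions of the trivial module $\Q$. Hence the composition
$$H_{n+1}(\T^{n+1};\Q)\to H_{n+1}(D/\Lambda;\Q)\to H_{n+1}(\Teich(B)/\Lambda;\Q)$$
is an isomorphism, contrary to \eqref{eq:stein}. So $j\ge m-1$.

If $H_j(D;\C)$ were finite-dimensional, $\Lambda$ would have a common eigenvector in it, with some character $\chi$. The group $H_{n+1}(\Lambda;H_j(D;\C)\otimes\chi^{-1})$ is the space of invariants of the coefficient module, so it would be non-zero. It is the top corner of the spectral sequence of the covering $D\to D/\Lambda$, so it survives. Then $H_{n+1+j}(D/\Lambda;\chi^{-1})\neq0$, again contrary to \eqref{eq:stein}.

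If $m\ge3$, then $\pi_1(\Sigma_m\times\T^l)=\Lambda$. So the action of $\Lambda$ and the equivariant map both lift to the universal cover $\tilde D$. The quotient $\tilde D/\Lambda$ covers $D/\Lambda$ and is Stein, and the same argument applies.
\end{proof}

\section{Levy cycles and walls}\label{sec:levy}

We use the following case of Strebel's theorem on differentials with prescribed heights \cite[\S\S20--21]{Str}.

\begin{theorem}\label{thm:strebel} Let $\gamma_1,\dots,\gamma_p$ be disjoint, essential, non-peripheral and pairwise non-homotopic simple closed curves on a finitely punctured sphere. Among the systems of disjoint annuli $R_r$ homotopic to $\gamma_r$, exactly one minimizes $\sum_r1/\operatorname{mod}R_r$. The union of these extremal annuli is dense.
\end{theorem}

The extremal annuli depend continuously on the point of Teichm\"uller space, in the sense that a compact subset of $R_r$ remains in $R_r$ after a small perturbation. Indeed, along a convergent sequence the minimal value converges, by quasiconformal comparison. So every limit of the uniformizing maps parametrizes a minimizing system, and that system is unique.

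\begin{proposition}\label{prop:wall} Let $B\setminus A=\{b_0,\dots,b_{n-1}\}$ with $n\ge2$. Let $\iota_t\colon B\to\chat$, $t\in\T^n$, be a continuous family of configurations which over $\Sigma_n$ comes from a continuous family $(g_t,\iota_t)\in\X$. Suppose that there are $p\ge2$ disjoint annuli of modulus greater than $p$ that avoid all the sets $\iota_t(B)$, and whose core curves $\gamma_r$, $r\in\Z/p$, bound disjoint discs $U_r$ with the following properties.
\begin{enumerate}
\item Each $U_r$ contains at least two points of $A$, and some $o\in A$ lies in none of them.
\item For each $r$, some component of $g_0^{-1}(\gamma_{r+1})$ is mapped with degree one and is homotopic to $\gamma_r$ rel $A$.
\item Each $b_j$ lies in a disc $U_{r(j)}$, together with two points $w_j,w_j'\in A$ for which
$$u_j=\frac{(b_j-w_j)(o-w_j')}{(b_j-w_j')(o-w_j)}\colon\ \T^n\to\C^*$$
is homotopic to $e^{2\pi it_j}$.
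\end{enumerate}
Then $S_{n-1}(D)$ has infinite rank.
\end{proposition}

Here and below we use the same letter for a label and for its position.

\begin{proof} Take $(g_0,\iota_0)$ as the base point and write $\mathcal T=\Teich(B)$. The family lifts to a map $\tau\colon\R^n\to\mathcal T$ with $\tau(\tS_n)\subset D$. So each unit cube $Q$ gives a class $[\partial Q]\in S_{n-1}(D)$.

\smallskip
\noindent\emph{Step 1: the wall.} For $\sigma\in\mathcal T$ let $R_r(\sigma)$ be the extremal annuli for the curves $\gamma_r$ on the surface $i_*\sigma$, on which only $A$ is marked. Let $K_r(\sigma)$ be the component of $\chat\setminus R_r(\sigma)$ that does not contain $o$. It contains the points of $A\cap U_r$ and no other points of $A$. By (1), the sets $K_r$ are disjoint from each other and from all the annuli. Put
$$O_j=\{\sigma\in\mathcal T: b_j\notin K_{r(j)}(\sigma)\},\qquad Z=\mathcal T\setminus\bigcup_jO_j .$$
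A point outside $K_r$ is separated from it by a closed curve in $R_r$. So the $O_j$ are open, by continuity of the annuli.

For $\sigma\in Z$ the annuli avoid $B$. Their cores then have homotopy classes rel $B$, and these classes are locally constant on $Z$. Let $W\subset Z$ be the set where they are the classes of the curves $\gamma_r$. Both $W$ and $Z\setminus W$ are closed.

\smallskip
\noindent\emph{Step 2: $W$ is disjoint from $D$.} Suppose that $\sigma\in W\cap D$, and let $g$ be its rational map. By (2), $g$ maps some annulus $R_r'$, homotopic to $\gamma_r$ rel $A$, isomorphically onto $R_{r+1}$. The $R'_r$ are disjoint, they avoid $A$, and their moduli are a permutation of those of the $R_r$. By uniqueness, $R_r'=R_r$. So $g$ is injective on the dense open set $\bigcup R_r$, which is impossible since $\deg g\ge2$.

\smallskip
\noindent\emph{Step 3: $\tau(\R^n)$ is disjoint from $Z\setminus W$.} At $\tau(t)$ the given annuli have $\sum1/\operatorname{mod}<1$, so each $R_r$ has modulus greater than $1$. If $\tau(t)\in Z$, then both $\gamma_r$ and the core of $R_r$ have extremal length less than $1$ on the sphere punctured at $B$. The square of the intersection number of two curves is at most the product of their extremal lengths \cite{Min}, so these two curves can be made disjoint. They induce the same partition of $B$, so they are homotopic.

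\smallskip
\noindent\emph{Step 4: linking numbers.} The cross-ratios $u_j$ are defined on all of $\mathcal T$. Choose continuous arguments $\theta_j=\arg u_j\colon\mathcal T\to\R$. On $O_j$ there is also a canonical argument $\theta_j^0$. Namely, as a function of $b_j$, the cross-ratio has no zero or pole in the simply connected domain $\chat\setminus K_{r(j)}$, and we take the branch of its argument that vanishes at $o$. The function $\theta_j^0$ is continuous on $O_j$, so
$$\nu_j=(\theta_j-\theta_j^0)/2\pi\colon O_j\to\Z$$
is locally constant.

Let $c\in\Z^n$. The indicator function of $\{\nu_j\ge c_j\}$ lies in $H^0(O_j)$, and its coboundary lies in $H^1(\mathcal T,O_j)$. The cup product of these $n$ coboundaries lies in
$$H^n(\mathcal T,\mathcal T\setminus Z)=H^n(\mathcal T,\mathcal T\setminus W)\oplus H^n\big(\mathcal T,\mathcal T\setminus(Z\setminus W)\big).$$
By Step 2, its first component defines a homomorphism
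$$\ell_c\colon H_{n-1}(D)\cong H_n(\mathcal T,D)\to\Z .$$

We now compute $\ell_c[\partial Q]$. By Steps 2 and 3, the open sets $\tau^{-1}(O_j)$ cover $\tS_n$. These sets and the functions $\theta^0_j\circ\tau$ are $2\Z^n$-periodic. Choose periodic open sets $E_j$ that still cover $\tS_n$ and have $\overline{E_j}\subset\tau^{-1}(O_j)$. Extend $\theta_j^0\circ\tau$ from $\overline{E_j}$ to a continuous periodic function $\chi_j$ on $\R^n$, and put
$$\Theta=\Big(\frac{\theta_j\circ\tau-\chi_j}{2\pi}\Big)_{j=0}^{n-1}\colon\ \R^n\to\R^n .$$
On $E_j$ the $j$-th coordinate of $\Theta$ is the integer $\nu_j$, so $\Theta(\tS_n)\subset\tS_n$. The $j$-th coboundary above, pulled back to $(\R^n,E_j)$, is the pullback by $\Theta_j$ of the generator of $H^1(\R,\R\setminus\{c_j-\frac12\})$. By Step 3, the second component of the cup product pulls back to zero. Therefore, up to a universal sign, $\ell_c[\partial Q]$ is the degree of $\Theta|_Q$ over the point $c-(\frac12,\dots,\frac12)$.

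By (3), $\Theta$ is at bounded distance from the identity, so it is proper and of degree one. Hence every $\ell_c$ is non-zero on some $[\partial Q]$. On the other hand $\Theta(Q)$ is compact, so only finitely many $\ell_c$ are non-zero on a given $[\partial Q]$. It follows that the classes $[\partial Q]$ span a group of infinite rank.
\end{proof}

\section{Postcritically finite maps in a family}\label{sec:pcf}

Let $f$ be a rational map with $n=n(f)\ge2$. Fix $N_0$ such that $\#P_{N_0}\ge3$ and $\#(P_{N+1}\setminus P_N)=n$ for all $N\ge N_0$. Write $P_{N_0+1}\setminus P_{N_0}=\{v_0,\dots,v_{n-1}\}$. The orbit of a point of $P_{N_0}$ either stays in $P_{N_0}$ or passes through one of the $v_j$. Choose a cycle $C$ of period $p\ge5$ that contains no postcritical point, and a point $\alpha\in C$. Put
$$X=\X(f,\,P_{N_0}\cup C,\,P_{N_0+1}\cup C).$$
This variety is irreducible of dimension $n$. For $x\in X$ we write $g_x$ for the rational map. The marking takes values in a finite set determined by $g_x$, so each conjugacy class occurs only finitely often in $X$. The marked cycle of $g_x$ contains no critical value, and hence no critical point.

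Every point $w\in C\cup\bigcup_NP_N$ defines a morphism $x\mapsto w(x)$ from $X$ to $\chat$, where $f^s(v_j)$ gives $g_x^s(v_j(x))$. We have $P_N(g_x)=\{w(x):w\in P_N\}$.

\begin{lemma}\label{lem:dim} If $q$ of the points $v_j$ are persistently preperiodic on an irreducible subvariety $Y\subset X$, then $\dim Y\le n-q$.
\end{lemma}

\begin{proof} For large $N$ we have $\#(P_{N+1}(g_x)\setminus P_N(g_x))\le n-q$ on $Y$. Consider the Zariski open subset of $Y$ on which the points $w(x)$, $w\in P_{N+1}$, have only their persistent coincidences. If $g$ is one of its maps, this subset maps with finite fibres to $\X(g,P_N(g),P_{N+1}(g))$. Now apply Lemma \ref{lem:cover}.
\end{proof}

Call a point $z\in\chat$ \emph{good} at $x$ if its forward orbit under $g_x$, including $z$ itself, contains $\alpha(x)$ and no critical point.

\begin{lemma}\label{lem:good} At every $x\in X$ there are infinitely many good points.
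\end{lemma}

\begin{proof} The set $G$ of good points contains the marked cycle, and $g_x^{-1}(G)\subset G\cup\Crit g_x$. If $G$ were finite, counting preimages with multiplicity would give $d\,\#G\le\#G+4d-4$. Then $\#G\le4<p$.
\end{proof}

The next proposition is proved by the usual method of making one critical orbit finite at a time; compare \cite{DF,BE}. We use L.~DeMarco's theorem \cite[Theorem 1.1]{De}, which extends \cite{Mc,DF}: if the iterates of a marked point in a non-isotrivial algebraic family form a normal family of functions of the parameter, then the point is persistently preperiodic.

\begin{proposition}\label{prop:pcf} There are a smooth point $x_*\in X$ and integers $l_j$ such that every $v_j(x_*)$ is good, and the $n$ equations $g_x^{l_j}(v_j(x))=\alpha(x)$ hold at $x_*$ with independent differentials.
\end{proposition}

\begin{proof} We construct smooth irreducible locally closed subvarieties $Y_0\supset Y_1\supset\dots\supset Y_n$ with $\dim Y_j=n-j$. Along $Y_j$ the points $v_0,\dots,v_{j-1}$ will be good, and the first $j$ equations will hold with independent differentials. Let $Y_0$ be the smooth locus of $X$, and suppose that $Y_j$ is given, $j<n$.

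By Lemma \ref{lem:dim}, $v_j$ is not persistently preperiodic on $Y_j$. Take a smooth algebraic curve in $Y_j$ through a parameter at which $v_j$ has infinite orbit. By DeMarco's theorem the functions $x\mapsto g^l_x(v_j(x))$ on this curve fail to be normal at some point $x_1$.

Let $F(x)$ be the finite union of the orbits of those marked points that are persistently preperiodic on $Y_j$. By Lemma \ref{lem:good} we can choose five good points at $x_1$ outside $F(x_1)$. They continue holomorphically to good points outside $F(x)$ for $x$ near $x_1$. By Zalcman's lemma \cite{Za}, suitable rescalings of our functions, centred at points tending to $x_1$, converge to a non-constant meromorphic function on $\C$. By Nevanlinna's theorem on totally ramified values, this function has a simple preimage of one of our five points. Call the continuation of that point $\beta(x)$. By Hurwitz's theorem, some equation $g_x^l(v_j(x))=\beta(x)$ has a simple solution $x_2$ on the curve near $x_1$.

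Apply the iterate that sends $\beta$ to $\alpha$, which is univalent near $\beta$. We obtain an equation $g_x^{l_j}(v_j(x))=\alpha(x)$ that holds at $x_2$ with non-zero differential along $Y_j$. Let $Y'\subset Y_j$ be the irreducible component of its solution set through $x_2$. It has dimension $n-j-1$.

We claim that $v_j$ is good on a non-empty Zariski open subset of $Y'$. If not, there are $s\ge1$ and $w\in V(f)$ such that, identically on $Y'$, the point $g_x^{s-1}(v_j)$ is critical and $g_x^s(v_j)=w$. Since $\beta(x_2)$ is good, we have $s\le l$. So $\beta(x_2)$ lies in the orbit of $w(x_2)$. As $\beta(x_2)\notin F(x_2)$, the $f$-orbit of $w$ passes through some $v_q$ with $q\ge j$. If $q=j$, then $v_j(x_2)$ is periodic and so lies in the marked cycle, contrary to injectivity of the marking. If $q>j$, then $v_0,\dots,v_j$ and $v_q$ are all persistently preperiodic on $Y'$, contrary to Lemma \ref{lem:dim}. This proves the claim.

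Let $Y_{j+1}$ be the Zariski open subset of $Y'$ on which $v_j$ is good and the differentials are independent. Finally, $Y_n=\{x_*\}$.
\end{proof}

\section{Topology of components, long postcritical orbits}\label{sec:main}

\begin{theorem}\label{thm:A} Let $f$ be a rational map with $n=n(f)\ge2$. For all sufficiently large $N$, the group $S_{n-1}(D(f,P_N,P_{N+1}))$ has infinite rank.
\end{theorem}

We keep the notation of Section \ref{sec:pcf}. The subset of $X$ on which the points $w(x)$, $w\in P_{N+1}$, are distinct is Zariski open and contains $f$. It is therefore connected, and it maps to $\X(f,P_N,P_{N+1})$. We will find in it a family as in Proposition \ref{prop:wall}, with $b_j=f^{N-N_0}(v_j)$.

\subsection{Linear coordinates}
The map $g_*=g_{x_*}$ is postcritically finite, and its marked cycle $C_*$ contains no critical point. So this cycle is repelling. For $x$ near $x_*$ let $\lambda(x)$ be its multiplier, and let $\kappa_x$ be a K\oe nigs coordinate for $g_x^p$ at $\alpha(x)$, depending holomorphically on $x$. By Proposition \ref{prop:pcf}, the functions
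$$\xi_j(x)=\kappa_x\big(g_x^{l_j}(v_j(x))\big)$$
are local coordinates on $X$ centred at $x_*$. We choose the coordinate on $\chat$ so that $\infty$ is not a postcritical point of $g_*$.

Let $E\supset C_*$ be the finite set of good postcritical points of $g_*$. For $z\in E$ fix $l(z)$ with $g_*^{l(z)}(z)=\alpha(x_*)$. Then $\kappa_{z,x}=\kappa_x\circ g_x^{l(z)}$ is a chart near $z$.

Let $w\in P_{N+1}$. If $w(x_*)\notin E$, then $w\in P_{N_0}$, and no other label has the same position at $x_*$. If $w(x_*)=z\in E$, then the $f$-orbit of $w$ cannot stay in $P_{N_0}$. So either $w=f^s(v_j)$ with $0\le s\le N-N_0$, or $f^{-s}(w)=v_j$ with $-\#P_{N_0}\le s<0$. In both cases the functional equation of $\kappa_x$ gives, for $x$ near $x_*$,
\begin{equation}\label{eq:address}
\kappa_{z,x}(w(x))=\lambda(x)^a\,\xi_j(x),\qquad a=\frac{s+l(z)-l_j}{p}\in\Z .
\end{equation}
We call $(z,j,a)$ the \emph{address} of $w$, and we read $j$ modulo $n$. Different labels have different addresses, since otherwise they would coincide on all of $X$.

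Put $M=\lfloor N/p\rfloor$. There is an integer $c\geq1$, independent of $N$, such that the following hold for large $N$.
\begin{itemize}
\item Every address has $-c\le a\le M+c$.
\item Every $(z,j,a)$ with $z\in C_*$ and $c\le a\le M-c$ is the address of a point of $P_N$.
\item The address $(z,j,a)$ of $b_j$ has $z\in C_*$ and $|a-M|\le c$.
\end{itemize}
Assume that $M>6c$, and put $e=M-2c$. Then any two exponents $a$ differ by less than $2e$.

\subsection{The family}
We first work with an artificial multiplier $\mu$ close to a root of unity. For small $\varepsilon>0$ and $t\in\Sigma_n$ put
$$\omega=\exp\frac{2\pi i}{ne},\qquad \mu=\exp\frac{2\pi i+\varepsilon}{ne},\qquad
\zeta_j=\mu^{je}\exp\big(-\varepsilon(y_0+\dots+y_{j-1})\big),$$
where $0\le j\le n$. By \eqref{eq:y} we have $\zeta_n=\zeta_0$, so
\begin{equation}\label{eq:close}
\mu^e\zeta_j=\exp(\varepsilon y_j)\,\zeta_{j+1}\qquad\text{for all }j\in\Z/n .
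\end{equation}

For each $z\in E$, place the label with address $(z,j,a)$ at $\mu^a\zeta_j$. As $\varepsilon\to0$ this point tends to $\omega^{a+je}$. If two different labels over $z$ have the same limit, their exponents differ by a non-zero multiple of $e$, and hence by exactly $e$. So they form a \emph{pair} with addresses $(z,j,a)$ and $(z,j+1,a-e)$, and no third label has that limit. By \eqref{eq:close}, the ratio of the two positions is $\exp(\varepsilon y_j)\ne1$.

Hence for small $\varepsilon$, which we now fix, this family is close to the following \emph{standard family}. The first member $(z,j,a)$ of each pair is at $\omega^{a+je}(1+\varepsilon y_j)$, and every other label is at its root of unity. The standard family is a family of configurations on the whole torus $\T^n$.

We now pass to the true multiplier. Choose $\sigma\in\C$ with $\mu|\mu|^\sigma=\lambda(x_*)$. Since $|\mu|>1$ and $|\lambda(x_*)|>1$, we have $\re\sigma>-1$. So $h(\zeta)=\zeta|\zeta|^\sigma$ is a multiplicative homeomorphism of $\C^*$, and moving $\sigma$ linearly to $0$ is an isotopy from $h$ to the identity. For small $\delta>0$ define $x(t)\in X$, $t\in\Sigma_n$, by
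$$\xi_j(x(t))=\delta\,h(\zeta_j(t)).$$
Since $h(\mu)=\lambda(x_*)$, equation \eqref{eq:address} becomes
\begin{equation}\label{eq:cluster}
\kappa_{z,x(t)}\big(w(x(t))\big)=\delta\,h(\mu^a\zeta_j)+O(\delta^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}] By \eqref{eq:cluster}, for small $\delta$ the points $w(x(t))$, $w\in P_{N+1}$, are distinct. Their family is close to the one in which the label with address $(z,j,a)$ is at
$$z+\delta\,h(\mu^a\zeta_j)/\kappa'_{z,x_*}(z),$$
and each label without an address is at $w(x_*)$. Deform $h$ to the identity, and then deform each cluster to the standard family. Throughout these homotopies each label $w$ stays within $O(\delta)$ of $w(x_*)$. By homotopy extension, our family of configurations extends from $\Sigma_n$ to $\T^n$ with the same bound, and the extension is homotopic to the family with standard clusters.

We check the hypotheses of Proposition \ref{prop:wall}. Around the $p$ points of $C_*$ take round annuli of small fixed outer radius and of inner radius a large constant times $\delta$. They avoid all the configurations, and their moduli exceed $p$ for small $\delta$. Condition (1) holds with any $o\in P_{N_0}$, because the marking at $x_*$ is injective. Condition (2) holds because $g_{x(0)}$ is near $g_*$, which permutes $C_*$ cyclically and is univalent near each of its points.

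For (3), let $b_j$ have address $(z,j,a)$. Then $c\le a-e\le3c$. So there are points $w_j,w'_j\in P_N$ with addresses $(z,j+1,a-e)$ and $(z,j+1,a-e+1)$. In the standard family $b_j-w_j$ is a constant multiple of $y_j$, while each of the other three factors of $u_j$ stays in a half-plane. By \eqref{eq:y}, $u_j$ is homotopic to $e^{2\pi it_j}$. Proposition \ref{prop:wall} now gives the theorem.
\end{proof}

\section{Maps with a periodic critical point}\label{sec:per}

Let $d\ge3$ and $k\ge4$. For $f\in\Per'_{d,k}$ let $A$ be the marked cycle and $B=A\cup V(f)$. Then $n=2d-3$.

\begin{theorem}\label{thm:B} There is $f\in\Per'_{d,k}$ such that $H_j(D(f,A,B);\Q)$ is infinite-dimensional for some $j\ge d-2$. If $d\ge4$, the same is true for the universal cover of $D(f,A,B)$. If $k\le d+2$, this holds for every $f\in\Per'_{d,k}$ and every component of $\Def(f,A,B)$.
\end{theorem}

\subsection{A degenerating family}
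We insert $d-2$ zero--pole pairs, at separate scales, into a degenerating quadratic map of the kind used in \cite[\S6]{FKS}. Put $m=d-1$ and
\begin{equation}\label{eq:f}
f(z)=\frac{(z-\beta)(z-\rho)}{z^2}\prod_{j=1}^{d-2}\frac{z-r_js_j}{z-s_j},\qquad |s_j|=R^{d+j},\quad|\rho|=R^{2d-1},
\end{equation}
where $R$ is large. The point $0$ is critical, and $\rho\mapsto0\mapsto\infty\mapsto1$. The arguments of $\rho$ and of the $s_j$ range over a torus $\T^{d-1}$. For $t\in\T^m$ and $0\le j\le d-2$ put
$$r_j=\exp(Ly_j(t)),\qquad\mu_j=r_{j+1}\cdots r_{d-2},\qquad L=\begin{cases}i\pi,&k=4,\\ i\pi+\log4,&k\ge5.\end{cases}$$
The number $r_0$ does not occur in \eqref{eq:f}. On $\Sigma_m$ it satisfies $r_0\mu_0=e^L$. Since $0<|Ly_j|<2\pi$, we have $r_j\neq1$, and $r_j-1$ is homotopic to $y_j$ in $\C^*$. If $k=4$, then $|r_0|\ge e^{-\pi/10}$, so $r_0\ne\frac12$.

Let $\beta$ stay in a compact subset of $\C^*$ and let $R\to\infty$. Locally uniformly in $\C$, away from the poles of the right-hand sides,
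\begin{equation}\label{eq:limits}
\frac{f(z)}\rho=-\mu_0\frac{z-\beta}{z^2}+o(1),\qquad \frac{s_j}{\rho}f(s_jw)=-\mu_j\frac{w-r_j}{w(w-1)}+o(1).
\end{equation}
The first limit has a simple critical point at $2\beta$. The second has two, at the roots of $w^2-2r_jw+r_j$. Together with $0$, these account for all $2d-2$ critical points of $f$. So the finite critical values are
\begin{equation}\label{eq:cv}
v_0\sim-\frac{\rho\mu_0}{4\beta},\qquad v_j^\pm\sim-\frac{\rho\mu_j}{s_j}\Big(2r_j-1\pm2\sqrt{r_j(r_j-1)}\Big),\quad1\le j\le d-2 .
\end{equation}
The two values of the last bracket are distinct and have product $1$. The square roots are single-valued on $\T^m=(\R/2\Z)^m$, because $r_j-1$ has even winding number along every loop.

\subsection{Closing the cycle}
Note that $f(1)=(1-\beta)(1-\rho)\Pi$, where $\Pi\sim\mu_0$ does not depend on $\beta$.

If $k=4$, define $\beta$ for all $t\in\T^m$ by
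\begin{equation}\label{eq:k4}
f(1)=-r_0\mu_0\,\rho .
\end{equation}
Then $\beta\to1-r_0$ and $v_0\sim f(1)/(4r_0(1-r_0))$. For $t\in\Sigma_m$ we have $f(1)=\rho$, so $0$ has period $4$.

If $k\ge5$, write $s=s_{d-2}$, $r=r_{d-2}$ and $q=(1-r)\rho/s^2$, so that $q\to0$. The function $w\mapsto\rho/(sf(sw))$ vanishes at $w=1$. On a fixed disc about $1$ it is uniformly near $-w(w-1)/(w-r)$, whose derivative at $1$ is $1/(r-1)$. Since $\rho/s^2\to0$, it follows that $f$ has an inverse branch $\varphi$ on $\{|u|\ge|s|/2\}\cup\{\infty\}$ with
$$\varphi(\infty)=s,\qquad\varphi(u)-\varphi(u')\sim(r-1)\rho\Big(\frac1u-\frac1{u'}\Big).$$
Put $z_a=\varphi^a(\rho)$ for $a\ge1$. By induction,
\begin{equation}\label{eq:extra}
z_a\sim s,\qquad z_a-z_{a+1}\sim sq^a .
\end{equation}
The equation $f(1)=z_{k-4}$ reads $1-\beta=z_{k-4}/((1-\rho)\Pi)$. Its right-hand side is holomorphic in $\beta$ and is $O(1/R)$ on $|\beta-1|\le\frac12$. By Rouch\'e's theorem it has a unique solution $\beta$ in this disc. The solution depends continuously on the parameters and tends to $1$. We obtain the $k$-cycle
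$$0\mapsto\infty\mapsto1\mapsto z_{k-4}\mapsto\dots\mapsto z_1\mapsto\rho\mapsto0,$$
and $v_0\sim\rho/r_0$ for $t\in\Sigma_m$.

\begin{proof}[Proof of Theorem \ref{thm:B}] Consider the model configuration that consists of $0,\infty,1,\rho$, the expressions for $v_j^\pm$ in \eqref{eq:cv}, and the points
$$v_0=\frac{\rho}{4r_0(1-r_0)}\quad(k=4),\qquad\qquad v_0=\frac\rho{r_0},\quad z_a=s(1+q^a),\ 1\le a\le k-4\quad(k\ge5).$$
These formulas make sense on all of $\T^m\times\T^{d-1}=\T^{n+1}$. The scales $1$, $|\rho/s_j|=R^{d-1-j}$, $|s_{d-2}|=R^{2d-2}$ and $|\rho|=R^{2d-1}$ are different, and the points at each scale are distinct. So we have a map $\T^{n+1}\to\Mod(B)$.

This map is injective on $\pi_1$. Indeed, the class of a loop in $\T^{n+1}$ is determined by the winding numbers of the following non-vanishing functions on $\Mod(B)$:
$$\rho,\qquad v_j^+v_j^-=\Big(\frac{\rho\mu_j}{s_j}\Big)^2,\qquad\frac{(v_j^+-v_j^-)^2}{v_j^+v_j^-}=16r_j(r_j-1),$$
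together with $v_0/\rho$ if $k=4$, or $v_0/\rho-1$ if $k\ge5$.

By \eqref{eq:cv} and \eqref{eq:extra}, for large $R$ the actual configurations over $\Sigma_m\times\T^{d-1}$ are close to the model ones. In particular these maps lie in $\Per'_{d,k}$ and form a continuous family of marked maps. Proposition \ref{prop:rank}, with $m=d-1$, gives the first two claims.

For the last claim, normalize the cycle as $0\mapsto\infty\mapsto a_2=1\mapsto a_3\mapsto\dots\mapsto a_k=0$. Then $f=P/(z^2Q)$ with $P,Q$ monic of degrees $d$ and $d-2$. If $k-2\le d$, the $k-2$ equations $P(a_j)=a_{j+1}a_j^2Q(a_j)$ determine the $k-2$ lowest coefficients of $P$ from the remaining data. So $\Per'_{d,k}$ is a Zariski open subset of an affine space, and is connected. By Lemma \ref{lem:cover}, the spaces $D(g,A,B)$, $g\in\Per'_{d,k}$, are all isomorphic. Every component of $\Def(f,A,B)$ is one of them, after a change of base point.
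\end{proof}

\section{Period $4$}\label{sec:per4}

\begin{theorem}\label{thm:C} Let $d\ge3$ and $f\in\Per'_{d,4}$. For every component $D$ of $\Def(f,A,B)$, the group $S_{d-2}(D)$ has infinite rank.
\end{theorem}

By the last paragraph of the previous proof, it is enough to treat one map and its base component. We take the map \eqref{eq:f}, \eqref{eq:k4} with $t=0$ and $R$ large, and we keep $\rho$ and the $s_j$ fixed. As before, $m=d-1$.

\subsection{A residue identity}
Let $\varpi$ be the reciprocal of the modular $\lambda$-function. It is a universal covering of $\C\setminus\{0,1\}$ by the upper half-plane, with $\varpi(x+1)=1-\varpi(x)$, and $\varpi(x)\sim e^{-i\pi x}/16$ as $\im x\to\infty$. Use it to identify $\Teich(A)$ with the upper half-plane, in such a way that the base point has large imaginary part.

For $\tau\in\Teich(B)$ put $x=i_*\tau$ and $x'=f^*\tau$. Normalize $F=F_\tau$ so that it has a double pole at $0$ and
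$$F(\infty)=1,\qquad F(1)=\varpi(x),\qquad F(\varpi(x'))=0 .$$
The other $d-2$ poles of $F$ are simple, and can be labelled continuously over $\Teich(B)$. The form
$$\frac{zF(z)\,dz}{(z-1)(z-\varpi(x'))}$$
has simple poles at $0$ and at these points. Call its residues there $u_0,\dots,u_{m-1}$. They are nowhere vanishing functions on $\Teich(B)$, and by the residue theorem
\begin{equation}\label{eq:res}
u_0+\dots+u_{m-1}=1-\frac{\varpi(x)}{1-\varpi(x')} .
\end{equation}
For $d=2$, the zero set of the right-hand side is the line on which the argument of \cite{HK} is based.

Choose continuous arguments of the $u_j$ and define $\Psi\colon\Teich(B)\to\R^{m-1}\times\C$ by
$$\Psi=\big(\arg u_1-\arg u_0,\ \dots,\ \arg u_{m-1}-\arg u_0,\ x'-x+1\big).$$
It sends $D$ into the affine subspace $H=\R^{m-1}\times\{1\}$. It omits every point $p_c=(2\pi c,0)$ with $c\in\Z^{m-1}$. Indeed, at a preimage of $p_c$ all the $u_j$ would lie on one ray, while the right-hand side of \eqref{eq:res} would vanish. So $\Psi$ induces homomorphisms
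$$\ell_c\colon H_{m-1}(D)\cong H_m(\Teich(B),D)\to H_m\big((\R^{m-1}\times\C)\setminus\{p_c\},\,H\big)\cong\Z .$$
The last isomorphism is given by the intersection number with the ray $\{2\pi c\}\times(-\infty,0)$.

\subsection{Computation of the linking numbers}

\begin{proof}[Proof of Theorem \ref{thm:C}] Formulas \eqref{eq:f} and \eqref{eq:k4} define maps $f_t$ for all $t\in\R^m$. The points $0,\infty,1,f_t(1)$ and the finite critical values are distinct, because $r_0\ne\frac12$. This family of configurations lifts to a map $\tau\colon\R^m\to\Teich(B)$ with $\tau(\tS_m)\subset D$. Lifting isotopies as in Lemma \ref{lem:cover} shows that $F_{\tau(t)}=f_t$. Each unit cube $Q$ gives a class $[\partial Q]\in S_{m-1}(D)$.

Write $Y=\sum_jy_j$. By \eqref{eq:k4} we have $\varpi(x)/\varpi(x')=e^{i\pi(Y-1)}$. Together with \eqref{eq:limits} this gives, uniformly in $t$ as $R\to\infty$,
$$x'-x+1\to Y,\qquad u_j\to(1-r_j)\mu_j\quad(0\le j\le m-1).$$
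For $0<\sigma\le1$ put
$$u_j^\sigma=\frac{1-e^{i\pi\sigma y_j}}{-i\pi\sigma}\,e^{i\pi\sigma(y_{j+1}+\dots+y_{m-1})},$$
and extend continuously by $u^0_j=y_j$. These functions do not vanish. Their sum telescopes to $(1-e^{i\pi\sigma Y})/(-i\pi\sigma)$, so it vanishes wherever $Y$ does. Hence the maps
$$\Psi^\sigma=\big(\arg u_1^\sigma-\arg u_0^\sigma,\ \dots,\ \arg u^\sigma_{m-1}-\arg u_0^\sigma,\ Y\big)$$
omit all the points $p_c$ and send $\tS_m$ into $H$. We choose the branches continuously in $\sigma$, with $\Psi^0(0)=(0,1)$, and we choose the branches in $\Psi$ so that $\Psi\circ\tau$ is uniformly near $\Psi^1$. By periodicity, the image of $\Psi^1$ is at positive distance from the set of all $p_c$. So for large $R$ we may compute $\ell_c[\partial Q]$ with $\Psi^1$, and therefore with
$$\Psi^0(t)=\big(\arg\eta(t_1)-\arg\eta(t_0),\ \dots,\ \arg\eta(t_{m-1})-\arg\eta(t_0),\ Y(t)\big).$$

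Let $Q=(0,c)+[0,1]^m$. Since $\arg\eta$ has positive derivative, the first $m-1$ coordinates of $\Psi^0$ form a submersion, and they equal $2\pi c$ exactly on the diagonal of $Q$. On the diagonal $Y=m\eta(t_0)/S$. If $m\re\eta\ge\frac12$, then $Y=1$. Otherwise $\im Y$ is a positive multiple of $\im\eta$. So $Y$ crosses the negative axis exactly once, transversally, at $t_0=\frac12$. Thus $\ell_c[\partial Q]=\pm1$.

We have shown that every $\ell_c$ is non-zero on some class $[\partial Q]$. The image of a cube is compact, so only finitely many $\ell_c$ are non-zero on a given class. Hence these classes span a subgroup of infinite rank in $S_{d-2}(D)$.
\end{proof}

\end{document}
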